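\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\GFT}{\mathsf{GFT}}
\newcommand{\PRO}{\mathsf{PRO}}
\newcommand{\REG}{\mathsf{REG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\up}{^{\uparrow}}
\newcommand{\tO}{\widetilde O}

\title{Optimal Regret Against the Best Feasible Distribution\\
in Bilateral Trade with Independent Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

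\begin{document}
\maketitle

\begin{abstract}
A platform repeatedly posts one price to a seller and one to a buyer, sees only whether they trade, and must finish without a deficit. When valuations are i.i.d.\ over time, the natural benchmark is the best \emph{feasible distribution}: a lottery over price pairs with nonnegative expected profit. No platform can beat its gains-from-trade, which can be almost twice those of the best fixed price. Earlier work competes with this benchmark under a bounded density, with regret $\tO(T^{3/4})$.

We settle the classical case in which the two valuations are independent. We give a polynomial-time algorithm that is never in debt and has regret $O(T^{2/3}\log^3T)$ for arbitrary marginal distributions. This is optimal up to logarithmic factors, since $\Omega(T^{2/3})$ is unavoidable even against the best fixed price. To our knowledge, no sublinear bound was known without a density, and no bound below $T^{3/4}$ with one. As an extension, we show that the sign of the dependence decides learnability when there is no density: affiliated valuations admit regret $\tO(T^{3/4})$, while negatively affiliated valuations force linear regret.
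\end{abstract}

\section{Introduction}

In \emph{bilateral trade}, a seller holds an item that a buyer may want, and each of them knows only their own valuation \cite{MS83}. A platform offers the seller a payment and asks the buyer for a price, and the item changes hands if both agree. In the online version of the problem \cite{CCCFL24}, fresh traders arrive in each of $T$ rounds. The platform must learn how to price from a single bit per round, and its objective is the total \emph{gains-from-trade}.

What the platform can achieve depends on how it may use its money. If no trade may lose money, then a single price for both sides is optimal, and the best fixed price is the right benchmark. Bernasconi et al.\ \cite{BCCF24} introduced \emph{global budget balance}, which constrains only the final account. The platform can now earn on some trades and subsidize others, so they also proposed a benchmark with the same freedom: the best distribution over price pairs with nonnegative expected profit. For i.i.d.\ valuations, this benchmark bounds every feasible platform, including one that knows the distribution. The best fixed price can fall far short of it, even in a very simple market.

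\begin{example}
The seller's valuation is $0$ with probability $\eta$ and $\frac12+\epsilon$ otherwise. Independently, the buyer's valuation is $1$ with probability $\eta$ and $\frac12-\epsilon$ otherwise. As $\epsilon\to0$, the best fixed price gains $\eta(1+\eta)/2$ per round. Paying $\frac12+\epsilon$ and charging $\frac12-\epsilon$ gains $\eta$ in the limit, and a vanishing share of profitable rounds covers the subsidy. For small $\eta$, a learner that matches the best fixed price may thus lose almost half of what is attainable.
\end{example}

The stronger benchmark cannot be matched under adversarial valuations \cite{BCCF24,MST26}. For i.i.d.\ valuations, Lunghi et al.\ \cite{LPCM26} attain regret $\tO(T^{3/4})$ if the joint distribution has a bounded density. The textbook model of Myerson and Satterthwaite \cite{MS83}, in which the two valuations are independent, has remained unresolved. There, Chen et al.\ \cite{CJLZ26} attain the optimal regret $\widetilde\Theta(T^{2/3})$ without any density, but only against the best fixed price. This leaves two questions.
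\begin{quote}\itshape
Is independence alone enough to learn the best feasible distribution? If so, is it harder to learn than the best fixed price?
\end{quote}

\subsection{Our Contribution and Techniques}

Independence is enough, and the stronger benchmark costs at most logarithmic factors. Theorem~\ref{thm:main} gives regret $O(T^{2/3}\log^3T)$ for arbitrary independent valuations, which matches the lower bound of Theorem~\ref{thm:low-ind}. As an extension, Theorem~\ref{thm:aff} gives sublinear regret for all affiliated valuations, and Theorem~\ref{thm:low-neg} shows that this fails when the dependence is reversed. We do not determine the optimal exponent for affiliated valuations. Table~\ref{tab} lists the bounds.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Valuations & Earlier work & This paper\\
\midrule
Independent, arbitrary marginals & $\Omega(T^{2/3})$ \cite{CJLZ26} & $\tO(T^{2/3})$\\
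Independent, bounded density & $\tO(T^{3/4})$ \cite{LPCM26} & $\tO(T^{2/3})$\\
Affiliated, arbitrary marginals & $\Omega(T^{2/3})$ \cite{CJLZ26} & $\tO(T^{3/4})$\\
Negatively affiliated, arbitrary marginals & & $\Omega(T)$\\
\bottomrule
\end{tabular}
\caption{Regret against the best feasible distribution, with i.i.d.\ rounds and one-bit feedback.}
\label{tab}
\end{table}

\paragraph{Replacing a pair that cannot be found.}
Our rounding step resembles an idea of Ma, Song and Tong \cite{MST26}. In their study of budget balance with interest, they match the best fixed price without finding it. They form candidate pairs from the corners of rectangles, and then choose an earning pair, a subsidy pair and their weights in one optimization. We consider the stronger benchmark, for which the same paper shows that hidden pairs are fatal under adversarial valuations. Under independence, every price pair is reproduced by a lottery over the four corners of its grid cell, in both gains-from-trade and profit, however the atoms lie inside the cell (Lemma~\ref{lem:round}). The platform does not know the weights of this lottery, but a linear program over estimated values finds weights that are as good.

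\paragraph{Learning algorithm for independent valuations.}
Regret $T^{2/3}$ needs a grid with $T^{1/3}$ prices per side, so there are too many pairs to learn one at a time. One would rather learn the two acceptance curves, but the feedback shows only their product. Observing one curve directly means making an extreme offer to the other trader, at constant cost per round. We instead learn \emph{ratios}. Toss a coin between two prices for one trader. Given that a trade occurs, the law of the coin depends only on the ratio of the two acceptance probabilities, whatever the other trader was offered. Such tests can therefore be run next to whichever pair the platform wants to post. We organize them in a tree, so that a test moves a price only within one dyadic block. Large moves are needed on few blocks, and the total cost is nearly that of estimating one number (Lemma~\ref{lem:cost}).

\paragraph{Hardness of learning.}
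The matching lower bound is inherited from \cite{CJLZ26}. For negatively affiliated valuations, we place a valuable group of sellers just below a harmful one. The benchmark separates the two groups and the platform cannot. Positive affiliation forbids this order, which is the reason why rounding extends to it (Lemma~\ref{lem:aff}).

\subsection{Related Work}

\paragraph{Repeated bilateral trade.}
Cesa-Bianchi et al.\ \cite{CCCFL24} initiated regret minimization for this problem, and Azar, Fiat and Fusco \cite{AFF24} studied multiplicative guarantees against an adversary. Under global budget balance, the rates against the best fixed price are now well understood \cite{BCCF24,CJLZ26,Jin26}, including the effects of external subsidies \cite{LCM25} and of interest \cite{MST26}. For the best feasible distribution, the closest work is \cite{LPCM26}, which was extended to corrupted markets in \cite{LCM26}. Ma, Song and Tong \cite{MST26} determine the optimal competitive ratio for adversarial valuations. They do not consider independent valuations.

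\paragraph{Origins of the tools.}
Using the product structure to pass estimates through a dyadic hierarchy goes back to the fractal elimination algorithm of \cite{CJLZ26}, which searches along the diagonal. Our ratio tests are designed for the whole square and for a target that changes from round to round. Related localized estimates appear in recent work on profit maximization \cite{BDFL26}, and products of two unknown means are the subject of rank-one bandits \cite{KKSVW17}. Mixing two prices to obtain a given acceptance probability is familiar from ironing \cite{Mye81}. Optimistic linear programs come from bandits with knapsacks \cite{AD14}. Section~\ref{sec:warm} combines the profit collection of \cite{BCCF24} with the rule of \cite{MST26} that saves whenever the account runs low.

\section{Preliminaries}

In round $t\le T$, the valuations $(s_t,b_t)\in[0,1]^2$ of the seller and the buyer are drawn i.i.d.\ from an unknown distribution $\mu$. The valuations are \emph{independent} if $\mu$ is a product. They are \emph{affiliated} \cite{MW82} if
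\begin{equation}\label{eq:aff}
\mu(A\times B)\,\mu(A'\times B')\ge\mu(A\times B')\,\mu(A'\times B)
\end{equation}
for all Borel sets $A<A'$ and $B<B'$, where sets are compared elementwise. They are \emph{negatively affiliated} if the reverse inequality always holds. Atoms are allowed throughout.

\paragraph{Learning protocol.}
The platform knows $T\ge2$. It posts a seller price $p_t\in[0,1]$ and a buyer price $q_t\in[0,1]$, and observes only $Z_t=\ind{s_t\le p_t,\ q_t\le b_t}$. Its account starts at $\Pi_1=0$ and follows $\Pi_{t+1}=\Pi_t+(q_t-p_t)Z_t$. An algorithm is \emph{feasible} if $\Pi_{T+1}\ge0$ almost surely.

\paragraph{Notation.}
To treat the traders symmetrically, we write $v=(v_1,v_2)=(1-s,b)$ for the valuations and $x=(x_1,x_2)=(1-p,q)$ for the prices. Trader $i$ then accepts exactly when $v_i\ge x_i$, and $-i$ denotes the other trader. A pair $x$ has margin $m(x)=x_1+x_2-1=q-p$ and trade probability $D(x)=\Pr[v_1\ge x_1,\ v_2\ge x_2]$. Since $b-s=m(x)+(v_1-x_1)+(v_2-x_2)$, its expected profit and gains-from-trade are
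\begin{equation}\label{eq:gft}
\PRO(x)=m(x)D(x),\qquad
\GFT(x)=\PRO(x)+\int_{x_1}^1D(u,x_2)\,du+\int_{x_2}^1D(x_1,u)\,du .
\end{equation}
Both are at most $D(x)$ in absolute value. We write $a_t$ for the pair posted in round $t$, and $\cH_{t-1}$ for the prices, feedback and internal randomness before that round.

Unless stated otherwise, $L$ is the least integer with $2^L-1\ge\max\{3,T^{1/3}\}$, and
\[
K=2^L-1,\qquad \cG=\{0,\tfrac1K,\dots,1\},\qquad \ell=3\ln T .
\]
Thus $T^{1/3}\le K\le3T^{1/3}$. All hidden constants are absolute.

\paragraph{Benchmark and regret.}
With $\gamma$ ranging over distributions on $[0,1]^2$, define
\[
\OPT=\sup\bigl\{\E_\gamma\GFT:\ \E_\gamma\PRO\ge0\bigr\},\qquad
\REG=T\cdot\OPT-\E\sum_{t=1}^T\GFT(a_t).
\]
A fixed common price has zero profit, so $\OPT$ is at least the gains-from-trade of the best fixed price. For any feasible algorithm, the average of the laws of $a_1,\dots,a_T$ is an admissible $\gamma$. Hence no feasible algorithm has negative regret.

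\section{Warm-Up: Financing an Unconstrained Learner}\label{sec:warm}

We first remove the hard budget constraint. For a learner $\cM$ that runs for $T$ rounds and may incur a deficit, let
\[
\xi_t=\max\bigl\{0,\ \OPT-\E[\GFT(a_t)\mid\cH_{t-1}],\ -\E[\PRO(a_t)\mid\cH_{t-1}]\bigr\}\le2 .
\]
We call $\Xi=\E\sum_t\xi_t$ the \emph{slack} of $\cM$.

\begin{theorem}[Financing]\label{thm:fin}
For every distribution $\mu$ and every learner $\cM$ with slack $\Xi$, Algorithm~\ref{alg:fin} keeps $\Pi_t\ge0$ in all rounds and has
\[
\REG=O\bigl((\Xi+T^{2/3}\log T)\log T\bigr).
\]
\end{theorem}

\paragraph{Overview.}
The platform follows $\cM$ while it can afford any subsidy. Otherwise it saves, by running Exp3 for profit on the at most $KL$ pairs
\[
\cA=\bigl\{x\in\cG^2:\ m(x)=2^j/K\text{ for some }0\le j<L\bigr\}.
\]
For $n$ arms with rewards in $[0,1]$, Exp3 has expected regret at most $3\sqrt{Tn\ln n}$ over $T$ steps \cite[Corollary~3.2]{ACFS02}. Saving is cheap because the best profit $\rho=\max_{x\in\cA}\PRO(x)$ is within a logarithmic factor of $\OPT$, up to an error $O(1/K)$. The proof of this fact adapts an argument of \cite{BCCF24}.

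\begin{algorithm}[h]
\caption{\textsc{Save-or-Spend}}\label{alg:fin}
\begin{algorithmic}[1]
\For{$t=1,\dots,T$}
  \If{$\Pi_t\ge1$} run the next step of $\cM$
  \Else{} run the next step of Exp3 on $\cA$, with reward $m(a_t)Z_t$ \Comment{saving round}
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:money}
For every $\mu$, we have $\OPT\le12\rho\ln K+12/K$.
\end{lemma}

\begin{proof}
Suppose $m(x)\ge3/K$. Rounding both prices down to $\cG$ leaves a margin of at least $m(x)/3\ge1/K$. Lowering one price further gives a pair in $\cA$ with margin at least $m(x)/6$. Lower prices lose no trades, so
\begin{equation}\label{eq:tail}
D(x)\le6\rho/m(x)\qquad\text{whenever }m(x)\ge3/K .
\end{equation}
In particular, $\PRO(x)\le6\rho+3/K$ for all $x$.

Now fix any $x$, and split either integral in \eqref{eq:gft} according to the margin of the pair in its integrand. Negative margins occupy an interval of length $(-m(x))^+$ on which the integrand is at most $D(x)$, so they contribute at most $(-\PRO(x))^+$. Margins in $[0,3/K]$ contribute at most $3/K$. By \eqref{eq:tail}, the remaining margins contribute at most $6\rho\ln(K/3)$. Therefore
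\[
\GFT(x)+\PRO(x)\le2\,(\PRO(x))^++\frac6K+12\rho\ln\frac K3\le12\rho\ln K+\frac{12}K .
\]
Take the expectation under any $\gamma$ with $\E_\gamma\PRO\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
A round of $\cM$ loses at most $1$ and a saving round loses nothing, so the account stays nonnegative.

Give each of the two subroutines its own sequence of $T$ i.i.d.\ valuations and its own random bits. Let each round consume the next entry of the subroutine that acts in it. This subroutine is selected before the round, so the law of the interaction is unchanged, and each subroutine now has a complete run of $T$ steps. The rounds of $\cM$ contribute at most $\Xi$ to the regret.

Let $Y\ge0$ be the largest cumulative loss of $\cM$ over the prefixes of its complete run. The profit of step $t$ has conditional mean at least $-\xi_t$ and conditional variance at most $1$. Doob's maximal inequality gives $\E Y\le\Xi+2\sqrt T$. After the last saving round, the account is below $2$. The total profit of all saving rounds is therefore at most $2+Y$.

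Let $\mathcal S$ be the set of saving rounds. Every step of Exp3 has $\rho-\PRO(a_t)\ge0$, so the sum of these terms over $\mathcal S$ is at most their sum over its complete run. Hence
\[
\rho\,\E|\mathcal S|=\E\sum_{t\in\mathcal S}\bigl(\rho-\PRO(a_t)\bigr)+\E\sum_{t\in\mathcal S}\PRO(a_t)
\le3\sqrt{TKL\ln(KL)}+2+\Xi+2\sqrt T .
\]
Saving rounds have nonnegative gains-from-trade. By Lemma~\ref{lem:money}, they contribute at most
\[
\OPT\cdot\E|\mathcal S|\le12\ln K\cdot\rho\,\E|\mathcal S|+12T/K
\]
to the regret, and the claim follows.
\end{proof}

\section{Learning Algorithm for Independent Valuations}\label{sec:ind}

We now construct a learner with slack $O(T^{2/3}\log^2T)$, which yields our main result.

\begin{theorem}[Independent upper bound]\label{thm:main}
For independent valuations with arbitrary marginals, Algorithm~\ref{alg:fin}, run with Algorithm~\ref{alg:ind} as $\cM$, keeps $\Pi_t\ge0$ in all rounds and has
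\[
\REG=O(T^{2/3}\log^3T).
\]
\end{theorem}

\paragraph{Exploiting independence.}
Let $D_i(u)=\Pr[v_i\ge u]$ and $S_i(u)=\int_u^1D_i$. Then $D_i(0)=1$, the function $S_i$ is $1$-Lipschitz, and $0\le S_i\le D_i$. Equation~\eqref{eq:gft} becomes
\begin{equation}\label{eq:prod}
\PRO(x)=m(x)D_1(x_1)D_2(x_2),\qquad
\GFT(x)=\PRO(x)+\sum_{i=1}^2S_i(x_i)D_{-i}(x_{-i}).
\end{equation}

\paragraph{A tree of prices.}
For a grid price $y=k/K>0$, let $h(y)=2^j/K$, where $2^j$ is the largest power of two dividing $k$. The \emph{parent} of $y$ is $y\up=y-h(y)$, and its \emph{block} is $B(y)=[y-h(y),\,y+h(y))$. For $u\in\cG$, let $\Path(u)$ consist of $u$ and its ancestors, excluding $0$. Passing to the parent deletes the lowest binary digit $1$ of $k$, which gives three facts.
\begin{itemize}
\item The function $h$ takes $L$ values, called \emph{levels}, and $\Path(u)$ has at most one element of each level.
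\item If $y\in\Path(u)$, then $u$, $y$ and $y\up$ all lie in $B(y)$.
\item The blocks of one level are disjoint, and their total length is $(K+1)/K\le2$.
\end{itemize}
If $D_i(u)>0$, then $D_i(u)=\prod_{y\in\Path(u)}r_i(y)$, where $r_i(y)=D_i(y)/D_i(y\up)\le1$.

\paragraph{Overview of the algorithm.}
Algorithm~\ref{alg:ind} begins with a \emph{survey}, in which it posts each grid price $M=\lceil8K\ell\rceil$ times to each trader. The resulting frequencies $\widetilde D_i$ determine $D_i$ up to a constant factor, except at prices that are rarely accepted. Those prices are discarded, and the others form the set $\cX_i$. The survey also gives the estimate
\[
\widetilde S_i(u)=\frac1K\sum_{y\in\cG,\ y>u}\widetilde D_i(y).
\]

In each later round, the algorithm draws a \emph{target} from the solution of an optimistic linear program. It posts the target, or else \emph{tests} one ratio on the paths of the target. A ratio is tested until its tests have produced $N=K^2$ trades. The program may also use a null target $\bot$. This is posted as $x=(1,1)$, whose profit and gains-from-trade are nonnegative.

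\paragraph{Optimistic scores.}
Let $n_i(y)$ count the trades so far in tests of $(i,y)$, and let $k_i(y)$ count those among them that occurred at price $y$. Put
\[
\widehat r_i(y)=\min\Bigl\{1,\frac{k_i(y)}{n_i(y)-k_i(y)}\Bigr\},\qquad
\widehat D_i(u)=\min\Bigl\{2\widetilde D_i(u),\prod_{y\in\Path(u)}\widehat r_i(y)\Bigr\},
\]
where $\widehat r_i(y)=1$ if the denominator is zero. Define $\widehat\PRO$ and $\widehat\GFT$ by substituting $\widehat D_i$ and $\widetilde S_i$ into \eqref{eq:prod}. With $\delta(n)=4\sqrt{\ell/(n+1)}$, the bonus of $x\in\cX_1\times\cX_2$ is
\[
w(x)=\frac4K+20\sum_{i=1}^2\sum_{y\in\Path(x_i)}\widetilde D_i(y\up)\,\widetilde D_{-i}(x_{-i})\,\delta(n_i(y)).
\]
The scores are $\GFT^+=\widehat\GFT+w$ and $\PRO^+=\widehat\PRO+w$. For the null target we set $\GFT^+=\PRO^+=w=0$, so the program is always feasible. It has $O(K^2)$ variables and one budget constraint, so it is solved in polynomial time by a lottery over at most two targets.

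\begin{algorithm}[t]
\caption{\textsc{Ratio-Tested Optimism}}\label{alg:ind}
\begin{algorithmic}[1]
\For{$i\in\{1,2\}$ and $y\in\cG\setminus\{0\}$} \Comment{survey}
  \State post $y$ to trader $i$ and $0$ to trader $-i$ for $M$ rounds
  \State $\widetilde D_i(y)\gets$ the fraction of these rounds with a trade;\quad $n_i(y),k_i(y)\gets0$
\EndFor
\State $\widetilde D_i(0)\gets1$ and $\cX_i\gets\{u\in\cG:\widetilde D_i(y)>2/K\text{ for all }y\in\cG\cap[0,u]\}$, for $i=1,2$
\For{each remaining round $t$}
  \State $\gamma_t\gets$ a maximizer of $\E_\gamma\GFT^+$ over $\gamma$ on $(\cX_1\times\cX_2)\cup\{\bot\}$ with $\E_\gamma\PRO^+\ge-6/K$
  \State draw a target $x\sim\gamma_t$, a uniform trader $i$ and a uniform level $h$, independently
  \If{$x\ne\bot$ and some $y\in\Path(x_i)$ has $h(y)=h$ and $n_i(y)<N$} \Comment{test $(i,y)$}
    \State post $x_{-i}$ to trader $-i$, and $y$ or $y\up$, by a fair coin, to trader $i$
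    \State if a trade occurs, increase $n_i(y)$ by $1$, and also $k_i(y)$ if the price was $y$
  \Else{} post $x$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The analysis begins with the lemma that replaces the density assumption.

\begin{lemma}\label{lem:round}
For independent valuations, some distribution $\gamma$ on $\cG^2$ has $\E_\gamma\GFT\ge\OPT-4/K$ and $\E_\gamma\PRO\ge-2/K$.
\end{lemma}

\begin{proof}
Fix $x\in[0,1]^2$. As $D_i$ is monotone, $D_i(x_i)$ lies between its values at the two ends of a grid interval containing $x_i$. Choose a random end $X_i$ with $\E D_i(X_i)=D_i(x_i)$, independently for $i=1,2$. Then
\[
\E[D_1(X_1)D_2(X_2)]=D_1(x_1)D_2(x_2).
\]
Moreover, $m(X)\ge m(x)-2/K$ and $S_i(X_i)\ge S_i(x_i)-1/K$. By \eqref{eq:prod},
\[
\E\,\PRO(X)\ge\PRO(x)-2/K,\qquad \E\,\GFT(X)\ge\GFT(x)-4/K .
\]
Apply this rounding to feasible distributions whose values approach $\OPT$. The distributions on $\cG^2$ form a compact set, so a limit point proves the claim.
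\end{proof}

\begin{lemma}\label{lem:survey}
With probability $1-O(T^{-2})$, a completed survey satisfies the following for $i=1,2$ and all $u\in\cG$.
\begin{enumerate}
\item[(i)] If $u\in\cX_i$, then $D_i(u)>1/K$ and $D_i(u)/2\le\widetilde D_i(u)\le2D_i(u)$.
\item[(ii)] If $u\notin\cX_i$, then $D_i(u)\le4/K$.
\item[(iii)] $|\widetilde S_i(u)-S_i(u)|\le2/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the multiplicative Chernoff bounds, each of the following fails with probability at most $e^{-M/(8K)}\le e^{-\ell}$:
\[
\widetilde D_i(u)\le2\max\{D_i(u),1/K\};\qquad
\widetilde D_i(u)\ge D_i(u)/2\ \text{ if }D_i(u)\ge1/K .
\]
These imply (i), because $\widetilde D_i(u)>2/K$ on $\cX_i$. They also imply $D_i\le4/K$ at the least discarded price, and (ii) follows by monotonicity.

The mean of $\widetilde S_i(u)$ is a Riemann sum of a monotone function, so it is within $1/K$ of $S_i(u)$. The estimate is a sum of at most $KM$ independent terms in $[0,1/(KM)]$. By Hoeffding's inequality, it deviates from its mean by more than $1/K$ with probability at most $2e^{-2M/K}$. A union bound completes the proof.
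\end{proof}

We call a survey \emph{good} if it satisfies (i)--(iii). Let $\cE_t$ be the event that the survey is good and that, at the start of round $t$,
\[
|\widehat r_i(y)-r_i(y)|\le\delta(n_i(y))\qquad\text{for }i=1,2\text{ and all }y\in\cX_i\setminus\{0\}.
\]
This event is determined by $\cH_{t-1}$.

\begin{lemma}\label{lem:ratio}
Every round $t$ after the survey has $\Pr[\cE_t]\ge1-O(T^{-2})$.
\end{lemma}

\begin{proof}
Condition on a good survey. Given the history and the target $x$, a test of $(i,y)$ trades with probability
\begin{equation}\label{eq:tau}
\tau=\tfrac12\bigl(D_i(y)+D_i(y\up)\bigr)D_{-i}(x_{-i})\ge\tfrac12D_i(y\up)D_{-i}(x_{-i}).
\end{equation}
Given also that it trades, its price was $y$ with probability
\[
\theta=\frac{D_i(y)}{D_i(y)+D_i(y\up)}\le\frac12 .
\]
This number depends on neither the history nor the target. We may therefore generate a test by first deciding whether it trades and, if it does, reading its coin from a sequence of i.i.d.\ Bernoulli$(\theta)$ bits reserved for $(i,y)$. By Hoeffding's inequality, the mean of the first $n$ bits is within $\sqrt{\ell/(2n)}$ of $\theta$, except with probability $2e^{-\ell}$. The union over all $(i,y)$ and $1\le n\le N$ has probability at most $4K^3e^{-\ell}=O(T^{-2})$.

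The map $f(z)=z/(1-z)$ is $4$-Lipschitz on $[0,\frac12]$, and $r_i(y)=f(\theta)$. For $n=n_i(y)\ge1$, we have $\widehat r_i(y)=f(\min\{k_i(y)/n,\frac12\})$, so its error is at most $4\sqrt{\ell/(2n)}\le\delta(n)$. For $n=0$, the error is at most $1\le\delta(0)$.
\end{proof}

The error of the scores is governed by the quantity
\[
W_t(x)=\sum_{i=1}^2\sum_{y\in\Path(x_i)}D_i(y\up)\,D_{-i}(x_{-i})\,\delta(n_i(y)),\qquad W_t(\bot)=0,
\]
where the counts are taken at the start of round $t$.

\begin{lemma}\label{lem:opt}
On $\cE_t$,
\[
\E_{\gamma_t}\GFT\ge\OPT-\frac{16}K-160\,\E_{\gamma_t}W_t,\qquad
\E_{\gamma_t}\PRO\ge-\frac{14}K-160\,\E_{\gamma_t}W_t .
\]
\end{lemma}

\begin{proof}
Fix $x\in\cX_1\times\cX_2$ and let $e_i=\sum_{y\in\Path(x_i)}D_i(y\up)\delta(n_i(y))$. Omitting arguments, $W_t=e_1D_2+D_1e_2$.

In the product over $\Path(x_i)$, replace the true ratios by their estimates one at a time, starting from $x_i$. When the ratio of $y$ is replaced, the true ratios of its ancestors multiply to $D_i(y\up)$, and the ratios already replaced are at most $1$. The product thus changes by at most $e_i$ in total. Since $D_i\le2\widetilde D_i\le4D_i$, the truncation at $2\widetilde D_i$ does not increase the error, and
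\[
|\widehat D_i-D_i|\le e_i,\qquad \widehat D_i\le\min\{1,4D_i\}.
\]
Using $S_i\le D_i$ and Lemma~\ref{lem:survey}(iii), we obtain
\[
|\widehat D_1\widehat D_2-D_1D_2|\le4e_1D_2+D_1e_2\le4W_t,\qquad
|\widetilde S_i\widehat D_{-i}-S_iD_{-i}|\le\frac2K+D_ie_{-i}.
\]
Both $\widehat\GFT$ and $\widehat\PRO$ therefore have error at most $5W_t+4/K$. By Lemma~\ref{lem:survey}(i),
\[
5W_t+4/K\le w\le80W_t+4/K .
\]
So each score is at least the true value, and exceeds it by at most $160W_t+8/K$. The second statement also holds at $\bot$.

Take the distribution of Lemma~\ref{lem:round}, and move to $\bot$ the mass of every pair with a discarded price. Such pairs have $|\GFT|,|\PRO|\le4/K$ by Lemma~\ref{lem:survey}(ii). The resulting distribution has $\E\,\PRO^+\ge-6/K$ and $\E\,\GFT^+\ge\OPT-8/K$. It is admissible in the linear program, so $\gamma_t$ satisfies the same two inequalities. Subtracting $160W_t+8/K$ proves the lemma.
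\end{proof}

It remains to show that the tests are frequent enough and cheap enough. Let $x^t$ be the target of round $t$. In the next two lemmas, sums over $t$ run over the rounds after the survey, and expectations are conditional on a good survey.

\begin{lemma}\label{lem:width}
$\E\sum_tW_t(x^t)\le32L\sqrt{2KT\ell}+8LT\sqrt\ell/K$.
\end{lemma}

\begin{proof}
The sum $W_t(x^t)$ has at most $2L$ terms. Each term with $n_i(y)=N$ is at most $\delta(N)\le4\sqrt\ell/K$. These terms give the second summand.

Consider a term with $n_i(y)<N$. Given the history and the target, $(i,y)$ is tested with probability $1/(2L)$. By \eqref{eq:tau}, the count $n_i(y)$ increases in this round with probability at least $D_i(y\up)D_{-i}(x^t_{-i})/(4L)$. The term is therefore at most $4L\,\delta(n_i(y))$ times this probability. If $\bar n_i(y)$ is the final count, all such terms have expected sum at most
\[
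4L\,\E\sum_{i,y}\ \sum_{n=0}^{\bar n_i(y)-1}\delta(n)
\le32L\sqrt\ell\;\E\sum_{i,y}\sqrt{\bar n_i(y)}
\le32L\sqrt{2KT\ell}.
\]
The last step is Cauchy--Schwarz, as there are at most $2K$ counts and their sum is at most $T$.
\end{proof}

\begin{lemma}\label{lem:cost}
Let $\Delta_t=\max\{|\GFT(a_t)-\GFT(x^t)|,\ |\PRO(a_t)-\PRO(x^t)|\}$. Then
\[
\E\sum_t\Delta_t\le4NL(2+\ln K).
\]
\end{lemma}

\begin{proof}
For $y\in\cX_i\setminus\{0\}$, let $\bar y$ be the largest price in $B(y)\cap\cX_i$, and put
\[
c_i(y)=2h(y)+1-\frac{D_i(\bar y)}{D_i(y\up)} .
\]
We have $\Delta_t=0$ unless round $t$ tests some $(i,y)$. In that case, the posted pair and the target differ only in the price of trader $i$, and both of these prices lie in $[y\up,\bar y]$. The two pairs then disagree on whether to trade with probability at most $(D_i(y\up)-D_i(\bar y))D_{-i}(x^t_{-i})$. Each trades with probability at most $D_i(y\up)D_{-i}(x^t_{-i})$, and their margins differ by at most $2h(y)$. Since $|b-s|\le1$ and $|m|\le1$,
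\[
\Delta_t\le c_i(y)\,D_i(y\up)\,D_{-i}(x^t_{-i})\le2c_i(y)\,\tau,
\]
with $\tau$ as in \eqref{eq:tau}. The sum of $\tau$ over all tests of $(i,y)$ has expectation $\E\,\bar n_i(y)\le N$. Hence $\E\sum_t\Delta_t\le2N\sum_{i,y}c_i(y)$.

Fix a trader and a level. The corresponding blocks are disjoint, so the terms $2h(y)$ add up to at most $2$. Using $1-z\le\ln(1/z)$ and the monotonicity of $D_i$, the remaining terms add up to at most
\[
\sum_y\ln\frac{D_i(y\up)}{D_i(\bar y)}\le\ln\frac{D_i(0)}{D_i(\max\cX_i)}\le\ln K,
\]
by Lemma~\ref{lem:survey}(i). There are $2L$ choices of a trader and a level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We bound the slack of Algorithm~\ref{alg:ind}. The survey has at most $2KM$ rounds and contributes at most $4KM$. This also covers the case in which the horizon ends during the survey. By Lemma~\ref{lem:ratio}, the later rounds in which $\cE_t$ fails contribute $O(1)$ in expectation. On $\cE_t$, Lemma~\ref{lem:opt} gives
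\[
\xi_t\le\frac{16}K+\E\bigl[160\,W_t(x^t)+\Delta_t\mid\cH_{t-1}\bigr].
\]
The right side is nonnegative, and $\cE_t$ implies a good survey. Lemmas~\ref{lem:width} and~\ref{lem:cost} therefore yield
\[
\Xi=O\Bigl(K^2\ell+L\sqrt{KT\ell}+\frac{LT\sqrt\ell}K+K^2L\ln K\Bigr)=O(T^{2/3}\log^2T).
\]
Theorem~\ref{thm:fin} completes the proof.
\end{proof}

\section{Hardness of Learning}

Both lower bounds hold even with \emph{two-bit feedback}, which reveals the decision of each trader separately.

\subsection{Independent Valuations}

\begin{theorem}[Independent lower bound, from \cite{CJLZ26}]\label{thm:low-ind}
Every feasible algorithm has $\REG=\Omega(T^{2/3})$ on some product distribution.
\end{theorem}

\begin{proof}
Chen et al.\ \cite{CJLZ26} prove that every feasible algorithm with two-bit feedback has regret $\Omega(T^{2/3})$ against the best fixed common price on some instance with independent valuations. Our benchmark is at least theirs.
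\end{proof}

\subsection{Negatively Affiliated Valuations}

The next instance shows that Lemma~\ref{lem:round} needs some assumption on the dependence. Hiding a narrow interval of prices is a standard device \cite{CCCFL24}, and the trap and the counting argument follow \cite{MST26}. Our only addition is that negative affiliation suffices.

\begin{theorem}[Negatively affiliated lower bound]\label{thm:low-neg}
Every algorithm, feasible or not, has $\REG\ge T/100-1$ on some negatively affiliated distribution.
\end{theorem}

\begin{proof}
We use the original coordinates $(s,b)$ and $(p,q)$. Let $\epsilon=4^{-T}/100$, and draw $z$ uniformly from $\{\frac35+j\epsilon:0\le j<4^T\}$. The distribution $\mu_z$ has mass $\frac16$ at each point of $\{0,z\}\times\{\frac25,1\}$ and mass $\frac13$ at $(z+\epsilon,\frac25)$. The conditional probability of $b=1$ at the three seller valuations, in increasing order, is $\frac12,\frac12,0$. As this sequence is nonincreasing, $\mu_z$ is negatively affiliated.

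The pair $(0,\frac25)$ has gains-from-trade $\frac7{30}$ and profit $\frac2{15}$. The pair $(z,\frac25)$ has gains-from-trade $(\frac{14}5-2z)/6\ge\frac7{30}+\frac3{100}$ and profit $-\frac23(z-\frac25)\ge-\frac7{50}$. Giving them weights $\frac35$ and $\frac25$ is feasible, so $\OPT\ge\frac7{30}+\frac1{100}$.

Every pair with $p\notin[z,z+\epsilon)$ gains at most $\frac7{30}$. Indeed, if $p<z$, it trades only with the seller $s=0$. If $p\ge z+\epsilon$ and $q>\frac25$, it trades only with the buyer $b=1$ and gains at most $(2-z)/6\le\frac7{30}$. If $p\ge z+\epsilon$ and $q\le\frac25$, it always trades and gains at most $\frac15$.

Fix the random bits of the algorithm. The price $p_t$ then has at most $4^{t-1}$ possible values, one for each feedback history. Each value lies in $[z,z+\epsilon)$ for at most one choice of $z$. The expected number of rounds with $p_t\in[z,z+\epsilon)$ is thus at most $\sum_t4^{t-1-T}<1$, and each such round gains at most $1$. The regret, averaged over $z$, is at least $T/100-1$.
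\end{proof}

\section{Affiliated Valuations}

Under positive dependence, a lottery over the corners need not reproduce a given pair. It turns out that the corners still do as well as that pair in every Lagrangian relaxation, up to the width of the cell, and this is enough.

\begin{theorem}[Affiliated upper bound]\label{thm:aff}
There is an algorithm that keeps $\Pi_t\ge0$ in all rounds and has $\REG=O(T^{3/4}\log^2T)$ for all affiliated valuations.
\end{theorem}

In this section the learner uses $K=\lceil T^{1/4}\rceil$ and the corresponding grid $\cG$. Algorithm~\ref{alg:fin} keeps its own grid. The next proof uses the classical fact that total positivity preserves a single sign change \cite{Kar68}, which we verify directly.

\begin{lemma}\label{lem:aff}
For affiliated valuations, some distribution $\gamma$ on $\cG^2$ has $\E_\gamma\GFT\ge\OPT-2/K$ and $\E_\gamma\PRO\ge-2/K$.
\end{lemma}

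\begin{proof}
Fix $\lambda\ge0$, a pair $x$, a trader $i$, and adjacent grid prices $y\le x_i\le y'$. For $u\in[y,y']$, the value of $\GFT+\lambda\PRO$ when $x_i$ is changed to $u$ is
\[
\Lambda(u)=\E\bigl[\bigl(v_i+v_{-i}-1+\lambda(u+x_{-i}-1)\bigr)\ind{v_i\ge u,\ v_{-i}\ge x_{-i}}\bigr].
\]
Define $\Lambda_0(u)$ by changing only the factor in front of the indicator: replace $u$ by $y$, and replace $v_i$ by $y$ whenever $v_i<y'$. Then $0\le\Lambda(u)-\Lambda_0(u)\le(1+\lambda)/K$. Let
\[
\varphi(v_{-i})=\bigl(y+v_{-i}-1+\lambda(y+x_{-i}-1)\bigr)\ind{v_{-i}\ge x_{-i}}
\]
have positive part $\varphi^+$ and negative part $\varphi^-$, and put
\[
\alpha^\pm=\E[\varphi^\pm\ind{y\le v_i<x_i}],\qquad
\beta^\pm=\E[\varphi^\pm\ind{x_i\le v_i<y'}].
\]
With this notation,
\[
\Lambda_0(x_i)-\Lambda_0(y')=\beta^+-\beta^-,\qquad
\Lambda_0(y)-\Lambda_0(x_i)=\alpha^+-\alpha^- .
\]

The set $\{\varphi<0\}$ lies below the set $\{\varphi>0\}$. Since $v_1=1-s$ reverses the order of the seller's valuations, \eqref{eq:aff} gives $\alpha^+\beta^-\ge\alpha^-\beta^+$, first for indicators in place of $\varphi^\pm$ and then by linearity and monotone convergence. If $\beta^+>\beta^-$, it follows that $\alpha^+\ge\alpha^-$. In every case, then, $\Lambda_0(x_i)\le\max\{\Lambda_0(y),\Lambda_0(y')\}$. So $x_i$ can be moved to the grid at a loss of at most $(1+\lambda)/K$.

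Moving both prices in turn shows that, for every $\lambda\ge0$,
\[
\max_{x\in\cG^2}(\GFT+\lambda\PRO)(x)+\frac{2\lambda}K
\ \ge\ \sup_{x\in[0,1]^2}(\GFT+\lambda\PRO)(x)-\frac2K\ \ge\ \OPT-\frac2K .
\]
By linear programming duality, the minimum of the left side over $\lambda\ge0$ is the largest value of $\E_\gamma\GFT$ among distributions on $\cG^2$ with $\E_\gamma\PRO\ge-2/K$. This program is feasible, because a common price has zero profit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aff}]
Given Lemma~\ref{lem:aff}, it suffices to compete with the grid, which we do along the lines of \cite{LPCM26}. The learner first posts each pair of $\cG^2$ for $M=\lceil8K\ell\rceil$ rounds. It estimates the two integrals in \eqref{eq:gft} by Riemann sums of the observed frequencies. As in Lemma~\ref{lem:survey}(iii), the sum $\widetilde S(x)$ of these two estimates has error at most $4/K$, except with probability $4e^{-\ell}$.

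Afterwards, let $n(x)$ be the number of later rounds that have posted $x$, and let $\widehat D(x)$ be their trade frequency, or $0$ if there are none. Put
\[
w(x)=\sqrt{\frac{\ell}{n(x)+1}},\qquad
\PRO^+=m\widehat D+w,\qquad
\GFT^+=\PRO^++\widetilde S+\frac4K .
\]
In each round, the learner posts a draw from a distribution on $\cG^2$ that maximizes $\E\,\GFT^+$ subject to $\E\,\PRO^+\ge-2/K$. A common price satisfies this constraint.

By Hoeffding's inequality and a union bound, with probability $1-O(1/T)$ all estimates $\widetilde S$ are accurate and $|\widehat D-D|\le w$ holds throughout. Whenever the current estimates satisfy these bounds, both scores are at least the true values and exceed them by at most $2w+8/K$. Lemma~\ref{lem:aff} then gives
\[
\xi_t\le\frac{10}K+2\,\E[w(a_t)\mid\cH_{t-1}].
\]
There are $(K+1)^2$ pairs, so $\sum_tw(a_t)\le2(K+1)\sqrt{T\ell}$ by Cauchy--Schwarz. Including the initial rounds, the slack is
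\[
O\bigl(K^3\ell+T/K+K\sqrt{T\ell}\bigr)=O(T^{3/4}\log T).
\]
Theorem~\ref{thm:fin} holds for every $\mu$ and yields the claim.
\end{proof}

\end{document}
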